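# Noisy quantum phase transitions: shot noise in place of an effective temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A resistively shunted Josephson junction driven by $1/f$ charge noise is expected to heat itself, so that its quantum phase transition becomes a crossover. What is the form of this crossover? We determine it at weak Josephson coupling, with an error bound that includes all orders of perturbation theory and holds at arbitrarily late times. The result applies to every shunt resistance and every nonzero noise strength for which the scaling dimension $\Delta$ of the coupling exceeds $1/2$. The critical power law is cut off by the junction's own Cooper-pair shot noise, at a rate proportional to $\sin^2(\pi R/R_Q)$. This rate differs from the one implied by the effective temperature. The relative correction to the resistance scales as $E_J^{4\Delta-2}$ for $\Delta<1$, and as $E_J^2\ln(1/E_J)$ at the nominal transition $\Delta=1$. The Appendix proves two auxiliary estimates.

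## I. Introduction

A Josephson junction shunted by a resistor is a basic example of a dissipative quantum phase transition. At zero temperature it is predicted to be superconducting for $R<R_Q=h/(2e)^2$ and insulating for $R>R_Q$ [1,2]. The same model describes an impurity in a Luttinger liquid [3].

Dalla Torre, Demler, Giamarchi and Altman studied this junction under $1/f$ charge noise [4–6]. At first order in the Josephson coupling, the noise changes the scaling dimension $\Delta$ and so moves the transition, which lies at $\Delta=1$. At second order it renormalizes the resistance and generates an effective temperature. They argued that this temperature rounds the transition. The crossover itself is beyond a second-order calculation, since the integral for the resistance correction diverges when $\Delta\le1$.

Related work suggests that a temperature may not be the right description. Schiró and Mitra found a decoherence scale that acts differently from a temperature for an impurity after a quench [7]. Joyez included the action of a junction on itself in a self-consistent mean-field theory [8]. Dephasing by discrete phase kicks was studied by Sonin [9] and by Ngo Dinh, Bagrets and Mirlin [10]. Closest to our formula is the current in the anyon collider of Rosenow, Levkivskyi and Halperin [11]. In Refs. [9–11] one contact produces the shot noise, and another, treated at lowest order, detects it.

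Here one junction does both, so the higher orders must be summed and bounded. We organize them into clusters, as in the multipole counting of Chamon, Freed and Wen [12]. Rigorous expansions around the weak-coupling limit, such as Ref. [13], assume rapidly decaying bath correlations, whereas ours decay as a power law. A further difficulty is that for irrational $R/R_Q$ some harmonics of the phase dephase arbitrarily slowly. We overcome it by using causality and unitarity.

Section II defines the model, and Sec. III gives the physical picture and the theorem. The proof has three steps: a cluster expansion (Sec. IV), its resummation over a long time window (Sec. V), and the extension to all later times (Sec. VI). Section VII extracts the current-voltage characteristic, and Sec. VIII lists open questions.

## II. The model: a biased junction with charge noise

We use the circuit of Ref. [6] with a bias current $I_b$, in units $\hbar=k_B=RC=1$. It has three elements.

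1) *The bath.* A resistor at zero temperature, with $\alpha=R/R_Q$.

2) *The drive.* Classical Gaussian $1/f$ charge noise of strength $F>0$. As in Ref. [6], $F$ is normalized so that $\Delta=\alpha(1+\alpha F)$. We write $\mu=\Delta-\alpha>0$.

3) *The junction.* A Josephson energy $E\equiv E_J$.

At $E=0$ the phase is $\Phi(t)=\phi(t)+\theta(t)+vt$. Here $\phi$ is the quantum field of the $RC$ circuit, in its ground state $\Omega$, $\theta$ is the response to the noise, and $v=2eRI_b$. Both fluctuating parts have the same spectral shape [6,14], with weights $\alpha$ and $\mu$. Half the variance of a phase increment, and the commutator, are

$$K(t)=2\Delta\int_0^\infty\frac{d\omega}{\omega}\,\frac{1-\cos\omega t}{1+\omega^2},\qquad [\Phi(t),\Phi(0)]=-2iA(t),\tag{1}$$

where $A(t)=\pi\alpha\,\mathrm{sgn}(t)(1-e^{-|t|})$. At long times $e^{-K(t)}=a\,t^{-2\Delta}[1+O(t^{-2})]$, with $a=e^{-2\Delta C_E}$ and $C_E$ Euler's constant. The overall phase is uniformly distributed.

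We switch on the interaction $H(t)=-E\cos\Phi(t)$ at time $-T$. Let $O(T)$ be the Heisenberg operator $e^{i\Phi}$ at time zero. The supercurrent is

$$I_s=2e\,j,\qquad j(v,T)=E\,\mathrm{Im}\langle O(T)\rangle,$$

where the brackets include the noise average. The dc voltage is $R(I_b-I_s)$.

## III. Cooper-pair shot noise and the dephasing rate

We start with a heuristic argument. The noise lets Cooper pairs tunnel even at zero bias. The golden-rule rate in each direction is

$$\lambda=\frac{E^2}{2}\int_0^\infty dt\,\cos A(t)\,e^{-K(t)}.\tag{2}$$

This rate is finite for $\Delta>1/2$ and strictly positive (see the Appendix). Each pair discharges through the resistor and shifts the phase by $\pm2\pi\alpha$. If these events are independent, they multiply the correlator of $e^{i\Phi}$ by $\exp[-2\lambda t(1-\cos2\pi\alpha)]=e^{-\gamma t}$, where

$$\gamma=4\lambda\sin^2\pi\alpha.\tag{3}$$

Inserting this factor in the golden-rule current gives

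$$j_*(v)=E^2\int_0^\infty dt\,\sin A(t)\,e^{-K(t)}\,e^{-\gamma t}\sin vt.\tag{4}$$

Our main result justifies this formula.

**Theorem.** *Fix $\alpha>0$ and $F>0$ with $\Delta>1/2$, and fix $M,N\ge1$. There are constants $C,\Lambda,E_0$ such that*

$$|j(v,T)-j_*(v)|\le C|v|E^{\zeta}+CE^N\tag{5}$$

*for all $E<E_0$, all $|v|\le ME^2$, and all $T\ge T_0\equiv\Lambda E^{-2}\ln(1/E)$.*

*If $\Delta<3/2$, the exponent satisfies $\zeta>4\Delta-2$ and is independent of $M$ and $N$. In this range, at fixed $\alpha$, the estimate is locally uniform in $F$, including across $\Delta=1$. If $\Delta\ge3/2$, any $\zeta<4$ is allowed.*

For noninteger $\alpha$ and $\Delta<3/2$, the damping in Eq. (4) changes the current at order $|v|E^{4\Delta-2}$. This is larger than the error, so the theorem fixes both the rate and the form of the damping.

## IV. Fast processes and the cluster expansion

### A. The series

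Let $s=-t$ denote time counted into the past. Iterating $\partial_TO=i[H(-T),O]$ with the commutator (1) gives the standard real-time series [2]:

$$O(T)=\sum_{n\ge0}\ \int\limits_{0<s_1<\dots<s_n<T}\ \sum_{\sigma_k=\pm1}\ \prod_{k=1}^n\Big[-E\sigma_k\sin\sum_{i<k}\sigma_iA(s_k-s_i)\Big]\,e^{\,i\sum_{k=0}^n\sigma_k\Phi(-s_k)}.\tag{6}$$

The vertex $(s_0,\sigma_0)=(0,1)$ is the *root*. We call $\sigma_k$ a *charge*, and $\xi(x)=\sum_{s_k\le x}\sigma_k$ the *running charge*. The norms of all terms sum to at most $e^{2ET}$.

Only neutral configurations have a nonzero average. For them the exponential averages to $e^{-iv\sum\sigma_ks_k}e^{-\Delta U}$, where

$$U=\int_0^\infty\frac{dr}{r^2}\int dx\,f_r(x)^2,\qquad f_r(x)=\sum_k\sigma_k\chi_r(x-s_k).\tag{7}$$

Here $\chi_r$ is the indicator of $[0,r)$ convolved with $e^{-x}\Theta(x)$. Equation (7) follows from Eq. (1) by Fourier transformation, using $\int_0^\infty 4\sin^2(r\omega/2)\,dr/r^2=\pi|\omega|$. It is a filtered version of a familiar decomposition of logarithmic correlations [15].

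### B. Fast and slow scales

We introduce

$$\ell=E^{-2+\kappa},\qquad \varepsilon=E^2\ell=E^\kappa,$$

where $\kappa>0$ is small and depends only on $\alpha$ and $\Delta$. We write $X\lesssim Y$ if $X\le CY\ln^C(1/E)$. A quantity is *negligible* if it is smaller than every power of $E$. Until Sec. VI we take $T=T_0$.

Split $U=U_<+U_>$ at $r=\ell$. The slow factor $e^{-\Delta U_>}$ is the average of $e^{i\sum\sigma_k\psi(s_k)}$ over a classical Gaussian field $\psi$. The derivative $\psi'$ has spectral density at most $8\Delta/[\ell(1+\omega^2)]$. The Dudley and Borell–TIS inequalities [16] then show that

$$\sup_{[0,T_0]}|\psi'|\le\ell^{-1/8}\tag{8}$$

except with probability $CT_0e^{-c\ell^{3/4}}$. Since $\ell^{3/4}\gg ET_0$, the exceptional event is negligible even when multiplied by $e^{CET_0}$. We may therefore assume Eq. (8) in bounds at fixed $\psi$.

Cut each configuration into *clusters* at all gaps longer than $2\ell$. Between different clusters, replace $A$ by $\pi\alpha$ and drop the cross terms in $U_<$. This changes a term of order $n$ by at most $Cn^2e^{-\ell}(CE)^n$. The total change is at most $e^{CET_0-\ell}$, which is negligible.

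At fixed $\psi$ the weight now factorizes. A cluster entered with running charge $\xi$ has weight

$$w_\xi=\prod_k\Big[-E\sigma_k\sin\Big(\pi\alpha\xi+\sum_{i<k}\sigma_iA(s_k-s_i)\Big)\Big]\,e^{-\Delta U_<}\,e^{\,i\sum_k\sigma_k[\psi(s_k)-vs_k]},\tag{9}$$

where only the cluster's own vertices appear. For the root cluster, $\xi=0$ and the root's square bracket is omitted.

The first sine in Eq. (9) vanishes when $\alpha\xi$ is an integer. We call such a value of $\xi$ *frozen*: no further cluster can follow it.

### C. Bounds on clusters

For a cluster of $n$ vertices and total charge $q$, let $d_k$ be the distance from vertex $k$ to its nearest neighbor. Put $r_k=\min(\ell,\max(1,d_k))$, with $r_k=\ell$ if $n=1$. The following lemma is proved in the Appendix. Part (a) is an inequality of Onsager type [17].

**Lemma 1.**

(a) $U_<\ge\sum_k\ln r_k-4n$.

(b) $U_<\ge|q|\ln\ell-4n$.

(c) *If $q=0$ and the cluster's own running charge is nonzero throughout an interval of length $g\le2\ell$, then $U_<\ge2\ln\max(1,g)-Cn$.*

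(d) *If a neutral set of $n$ vertices has nonzero running charge throughout an interval of length $t\ge\ell$, then $U_>\ge2\ln(t/\ell)-4n$.*

(e) *For $n\ge2$ and $2\le h\le2\ell$, the integral of $\prod_kr_k^{-1/2}$ over all internal gaps up to $h$ is at most $h^{-1}(Ch\ln h)^{n/2}$.*

Write $\Delta U_<=\frac12U_<+bU_<$ with $b=\Delta-\frac12>0$. Apply (a) to the first part, and (b) or (c) to the second. This gives

$$e^{-\Delta U_<}\le C^n\prod_kr_k^{-1/2}\times\begin{cases}\ell^{-b|q|},\\ \max(1,g)^{-2b}&(q=0).\end{cases}\tag{10}$$

By (e), clusters with $n$ vertices and charge $q$ have total absolute weight per unit time at most

$$\ell^{-1}(C\varepsilon\ln\ell)^{n/2}\,\ell^{-b|q|}.\tag{11}$$

This also holds for $n=1$. For the root cluster the bound is divided by $E$.

Because $\varepsilon\ln\ell\to0$, sums over $n$ converge and tolerate extra factors $C^n$. We can therefore allow complex $v$ with $|\mathrm{Re}\,v|\le ME^2$ and $|\mathrm{Im}\,v|\le1/T_0$, which costs at most a factor $e$ per vertex.

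We write the weight of each neutral, non-root cluster as its value at $\psi=v=0$, called a *flat* cluster, plus a *remainder*. Remainders and charged non-root clusters are called *exceptional*.

Exceptional clusters are rare. For a remainder, let $g$ be the largest gap in which the cluster's own running charge is nonzero. By Eq. (8), the last factor in Eq. (9) differs from one by at most $C^n(g\ell^{-1/8})^\beta$, where $\beta=\min(1,2b)$. Equation (10) absorbs $g^\beta$. Remainders thus have weight $\lesssim E^2\ell^{-\beta/8}$ per unit time.

Over the whole window $[0,T_0]$, remainders have weight $\lesssim\ell^{-\beta/8}$, and clusters of charge $q\neq0$ have weight $\lesssim\varepsilon^{-1/2}\ell^{-b|q|}$. Hence, for small $\kappa$, these weights are bounded respectively by

$$\delta\quad\text{and}\quad\delta^{|q|},\qquad\text{where }\delta=E^{c_1}\ge\ell^{-b}.\tag{12}$$

The exponent $c_1>0$ does not depend on $\kappa$.

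## V. Resummation of the supercurrent

### A. Flat clusters

Consider a flat cluster of two vertices a distance $d$ apart. Summing Eq. (9) over its two orientations gives

$$-2E^2\sin^2(\pi\alpha\xi)\,\cos A(d)\,e^{-K(d)+\Delta U_>}.$$

Here $0\le U_>\le2d/\ell$. Its integral over $d\le2\ell$ is therefore $-\gamma_\xi$, where

$$\gamma_\xi=4\lambda\sin^2(\pi\alpha\xi),$$

with an error $\lesssim E^2\ell^{-\beta}$. By Eq. (11), flat clusters with $n\ge4$ contribute $\lesssim\varepsilon E^2$. We take $\kappa$ small enough that $\ell^{-\beta}\le\varepsilon$.

Let $G_\xi(t)$ be the sum over all sequences of flat clusters inside an interval of length $t$, including the empty sequence. Set $G_\xi(t)=1$ for $t\le0$. This function depends on neither $\psi$ nor $v$.

**Lemma 2.** *Uniformly in $\xi$ and $0\le t\le T_0$, we have $|e^{\gamma_\xi t}G_\xi(t)-1|\lesssim\varepsilon$.*

*Proof.* Let $\nu(dL)$ be the weight per unit time of flat clusters of length $L$. Since $L\le2n\ell$, the estimates above give

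$$\Big|\int\nu+\gamma_\xi\Big|\lesssim\varepsilon E^2,\qquad \int|\nu|(dL)\,(L+2\ell)^k\,e^{\gamma_\xi(L+2\ell)}\le CE^2\ell^k\quad(k=0,1).$$

Removing the last cluster gives $G_\xi'(t)=\int_{L\le t}\nu(dL)\,G_\xi(t-L-2\ell)$. Thus $u=e^{\gamma_\xi t}G_\xi$ obeys

$$u'(t)=\gamma_\xi u(t)+\int_{L\le t}\nu(dL)\,e^{\gamma_\xi(L+2\ell)}\,u(t-L-2\ell).$$

Let $u_*=\sup_{t\le T_0}|u|$. First, $|u'|\le CE^2u_*$. Using this to replace the delayed argument by $t$, we obtain

$$|u'(t)|\lesssim\big[\varepsilon E^2+|\nu|(L>t)\big]u_*.$$

Integration gives $|u-1|\lesssim(\varepsilon E^2T_0+E^2\ell)u_*\lesssim\varepsilon u_*$. Hence $u_*\le2$ for small $E$, and the claim follows. ∎

### B. The current at time $T_0$

After summing the flat clusters, a configuration consists of the root cluster and some exceptional clusters, joined by factors $G_\xi$. The coefficients in Eq. (6) are real. Hence $j=E[m(v)-m(-v)]/2i$ with $m=\langle O\rangle$, and this formula continues $j$ to complex $v$. There are three classes of terms.

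**(i) The root cluster is neutral.** Nothing can follow it. With two vertices, its contribution to $j$ is

$$E^2\int_0^{2\ell}dt\,\sin A(t)\,e^{-K(t)}\sin vt.$$

Inserting $e^{-\gamma t}$ changes this by $\lesssim|v|E^4(1+\ell^{3-2\Delta})$.

For $n\ge4$ vertices, sort configurations dyadically by their largest gap, of size about $h\ge2$. (All gaps below 2 are assigned to $h=2$.) If the running charge in this gap is nonzero, Eq. (10) supplies a factor $h^{-2b}$. If it is zero, the next sine is at most $Cne^{-h/2}$, which supplies the same factor. Taking the odd part in $v$ gives a factor at most $C^n|v|h$. By Lemma 1(e), the total is bounded by

$$|v|\sum_h\sum_{n\ge4}h^{-2b}(CE^2h\ln h)^{n/2}\lesssim|v|E^4(1+\ell^{3-2\Delta}).$$

**(ii) The root cluster has charge $\pm1$, and exactly one exceptional cluster follows.** That cluster must have the opposite charge. Let $t>2\ell$ be the gap between the two. The flat clusters in this gap give $G_1(t-4\ell)$, since $G_{-1}=G_1$. The average over $\psi$ now involves only the two charged clusters.

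If both are single vertices, the contribution is, up to negligible terms,

$$E^2\int_{2\ell}^{T_0}dt\,\sin A(t)\,e^{-K(t)}\,G_1(t-4\ell)\sin vt.$$

By Lemma 2, $G_1(t-4\ell)$ equals $e^{-\gamma t}$ with relative error $\lesssim\varepsilon$.

Otherwise one of the two clusters has at least three vertices. By Eq. (11), the product of their fast weights is then $\lesssim\varepsilon E\ell^{-2\Delta}$. Lemma 1(d) bounds the slow average by $C^n(\ell/t)^{2\Delta}$, and the odd part in $v$ gives $C^n|v|t$.

Both errors in this class are therefore

$$\lesssim\varepsilon E^2|v|\int_\ell^{T_0}t^{1-2\Delta}dt\lesssim|v|\big(E^4\ell^{3-2\Delta}+\varepsilon E^{4\Delta-2}\big).$$

**(iii) All other terms.** These contain a charged root cluster, of weight $\lesssim\ell^{-\Delta}$, and at least one further charged cluster, of total weight $\lesssim ET_0\ell^{-\Delta}$. They also contain either a higher charge or another exceptional cluster, which costs a factor $\delta$. Since $|G_\xi|\le2$, Eq. (12) makes the sum geometric. Their contribution to $j$ is

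$$\lesssim E^2T_0\ell^{-2\Delta}\delta\lesssim E^{4\Delta}\varepsilon^{-2\Delta}\delta.$$

The leading terms of (i) and (ii) add up to Eq. (4), truncated at $T_0$. For large $\Lambda$ the omitted tail is smaller than the errors above. For noninteger $\alpha$ this follows from $\gamma\propto E^2$. For integer $\alpha$ it follows from $|\sin A(t)|\le\pi\alpha e^{-t}$.

The difference $j-j_*$ is odd and analytic in $v$, and our bounds hold on the disk $|v|\le1/T_0$. By the Schwarz lemma, we may multiply the bound in (iii) by $|v|T_0$ on this disk. For real $v$ outside the disk the same replacement is trivial. Thus

$$|j(v,T_0)-j_*(v)|\lesssim|v|\Big[E^4+E^{4\Delta-2}\big(\varepsilon^{3-2\Delta}+\varepsilon+\varepsilon^{-2\Delta}\delta\big)\Big].\tag{13}$$

Choose $\kappa<c_1/(4\Delta)$. For $\Delta<3/2$, the bracket is then a higher power of $E$ than $E^{4\Delta-2}$. For $\Delta\ge3/2$ it is $O(E^4)$, because $E^{4\Delta-2}\varepsilon^{3-2\Delta}=E^4\ell^{3-2\Delta}$. This proves Eq. (5) at $T=T_0$.

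## VI. Causality and the long-time limit

The expansion above does not extend directly to all times, because $\gamma_\xi$ can be arbitrarily small at large $\xi$. We therefore leave the remote past unexpanded. In this section $v$ is real.

For $T\ge s\ge T_0$, let $W(s)$ be the unitary evolution from time $-T$ to time $-s$. Write $W=W(T_0)$, so that $O(T)=W^\dagger O(T_0)W$.

Let $O_\xi$ be the part of the series (6) with total charge $\xi$. It is a Fourier component with respect to constant shifts of $\Phi$, so $\|O_\xi\|\le1$. Decompose

$$O(T_0)=Y+X,\qquad Y=\sum_{\alpha\xi\in\mathbb Z}O_\xi(T_0-\ell).$$

The operator $Y$ is an average of $O(T_0-\ell)$ over a group of shifts, so $\|Y\|\le1$. The components of $X$ satisfy $\|X_\xi\|\le2$. We show that $Y$ is unaffected by $W$, and that $X$ contributes almost nothing.

### A. Commuting through the past

For an operator $Z$ with vertices in $[0,T_0]$, define $Z^p$ by the classical shift

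$$\Phi(-s)\to\Phi(-s)+p\,e^{-(T_0-s)}.$$

The norm bounds above also hold after this shift. Duhamel's formula gives $\|\partial_pX_\xi^p\|\le C$ and $\|\partial_pY^p\|\le Ce^{-\ell}$.

If $Z$ has charge $\xi$ and $s\ge T_0$, Eq. (1) gives the exact identity

$$Z\,e^{i\sigma\Phi(-s)}=e^{i\sigma[\Phi(-s)+2\pi\alpha\xi]}\,Z^{-\sigma p_s},\qquad p_s=2\pi\alpha\,e^{-(s-T_0)}.\tag{14}$$

For $Y$ the phase $2\pi\alpha\xi$ is trivial, so $\|[H(-s),Y]\|\le CEe^{-\ell}p_s$. Integrating over $s$ shows that

$$\langle W^\dagger YW\rangle=\langle O(T_0-\ell)\rangle+O(e^{-\ell}),\tag{15}$$

uniformly in $T$.

For general $\xi$, let $V(s)$ be unitary with $V(s')=1$ and $\partial_sV=iEV\cos[\Phi(-s)+2\pi\alpha\xi]$. Differentiate $V(s)ZW(s)$, use Eq. (14), and integrate from $s'$ to $T$. All unitary factors on the left drop out of the norm, leaving

$$\|ZW(s')\Omega\|\le\|Z\Omega\|+\frac E2\sum_{\sigma=\pm1}\int_{s'}^Tds\,\big\|(Z^{-\sigma p_s}-Z)W(s)\Omega\big\|.\tag{16}$$

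### B. Averaging over the recent noise

By Eq. (7), the classical noise can be written in terms of a two-dimensional white noise $B$:

$$\theta(-s)=\sqrt{2\mu}\int\big[\chi_r(x-s)-\chi_r(x-T_0)\big]\frac{B(dx,dr)}{r}.$$

The subtraction fixes an irrelevant constant phase. Since $\chi_r$ vanishes for negative arguments, $W(s)$ depends only on $B$ at $x\ge T_0$.

Let $\bar X_\xi$ be the average of $X_\xi$ over $B$ in the region $x<T_0$, $r\le\ell$. Writing $\mathbb E$ for the remaining noise average, we have

$$|\langle W^\dagger X_\xi W\rangle|\le\mathbb E\|\bar X_\xi W\Omega\|.$$

**Lemma 3.** *Given $N'$ and $p_0$, one can choose $\Lambda$ so that $\mathbb E\|\bar X^p_\xi\Omega\|^2\le E^{2N'}$ for all $\xi$, all $|p|\le p_0$, and small $E$.*

*Proof.* The squared norm is a product of two copies of the series (6). Their noises are independent in the averaged region and identical elsewhere. We mark the adjoint copy with primes and reverse its charges.

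*Factorization.* The slow factor is again represented by one common field $\psi$. The fast exponent $\Delta U_<$ becomes

$$\mathcal U=\int_0^\ell\frac{dr}{r^2}\Big[\alpha\int(f_r+f_r')^2+\mu\int_{x<T_0}(f_r^2+f_r'^2)+\mu\int_{x>T_0}(f_r+f_r')^2\Big].$$

Multiplying the two operator exponentials also produces a phase $\exp[\pm i\sum\sigma_k\sigma'_lA(s_k-s'_l)]$.

Form clusters from the vertices of both copies together. Each has charges $(q,q')$ and incoming running charges $(\xi_1,\xi_2)$. As in Sec. IV, the weight factorizes up to negligible errors. The phase linking a cluster to the preceding ones is $e^{\pm i\pi\alpha(q\xi_2-q'\xi_1)}$, which equals one if $q=q'=0$.

At most one cluster has a vertex in $[T_0-2\ell,T_0]$. We call it *terminal*. In all other clusters, the shift $p$ and the region $x>T_0$ have negligible effects. In the terminal cluster the shift is a pure phase.

*Cluster bounds.* The pointwise inequality (A1) of the Appendix applies to every term of $\mathcal U$. It gives $\mathcal U\ge\Delta(\sum_k\ln r_k-4n)$, with nearest neighbors taken among both copies. For a nonterminal cluster we also have $\mathcal U\ge\mu(U_<[f]+U_<[f'])$, so Lemma 1(b,c) applies to each copy separately.

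Split $\mathcal U$ in the proportions $1/(2\Delta)$ and $1-1/(2\Delta)$. We recover Eqs. (10)–(12), with

$$b\to\mu\Big(1-\frac1{2\Delta}\Big)>0,\qquad |q|\to|q|+|q'|,$$

after decreasing $c_1$ and $\kappa$ if necessary. Here "neutral" means $q=q'=0$, and $g$ is the largest gap in which either copy has a nonzero own running charge.

The root cluster now contains two roots at $s=0$. This costs at most a factor $\ell^{1/2}$ in Eq. (10), so its weight is $\lesssim\delta^{|q|+|q'|}$. A terminal cluster must start within $2\ell(n+1)$ of $T_0$, so its total weight is $\lesssim1$. If the root cluster is itself terminal, it has at least $T_0/(2\ell)-1$ vertices and is negligible.

A flat cluster with two vertices lies entirely in one copy. Lemma 2 therefore holds for the doubled series, with rate $\gamma_{\xi_1}+\gamma_{\xi_2}$.

*Decay.* Assign size $|q|+|q'|$ to the root cluster, and size $\max(1,|q|+|q'|)$ to each nonterminal exceptional cluster. Terms with total size greater than $M_0$ sum to $\lesssim(C\delta)^{M_0}$. Fix $M_0$ so that this is much smaller than $E^{2N'}$.

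In the remaining terms, $|\xi_1|\le M_0$ in every gap before the terminal cluster, or in every gap if there is no terminal cluster. Moreover, $\xi_1$ cannot be frozen in such a gap. If it were, the first copy would have no further vertices, and the term would belong to $Y$ rather than $X$. For integer $\alpha$ no terms remain. Otherwise every propagator decays at least at the rate

$$\gamma_{\min}=\min\{\gamma_\xi:\ |\xi|\le M_0,\ \alpha\xi\notin\mathbb Z\}=c\,E^2,\qquad c>0.$$

The time occupied by a cluster and its adjoining excluded intervals costs only $e^{\gamma_{\min}(2n+4)\ell}\le C^n$. These terms therefore sum to $\lesssim e^{-\gamma_{\min}T_0}=E^{c\Lambda}$. The constant $c$ does not depend on $\Lambda$, so taking $\Lambda$ large completes the proof. ∎

### C. Conclusion of the proof

Define

$$m_k=\sup_{|p|\le2\pi\alpha k}\ \sup_{T_0\le s\le T}\ \mathbb E\|\bar X_\xi^pW(s)\Omega\|\le2.$$

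Apply Eq. (16) to $Z=\bar X_\xi^p$, and split the integral at $s=T_0+L$ with $L=\ln^2(1/E)$. In the first part use the triangle inequality. In the second use $\|\partial_p\bar X_\xi^p\|\le C$. Lemma 3, with $p_0=2\pi\alpha(N'+1)$, gives

$$m_k\le E^{N'}+2EL\,m_{k+1}+Ce^{-L}\qquad(k\le N').$$

Iterating $N'+1$ times yields $m_0\le CE^{N'}$, uniformly in $\xi$ and $T$.

Charges $|\xi|>E^{-2}$ require at least $|\xi|-1$ non-root vertices. Their total norm is negligible by the factorial bound on Eq. (6). Summing over the other charges and taking $N'$ an integer at least $N+2$, we obtain $|\langle W^\dagger XW\rangle|\le CE^N$.

Together with Eq. (15), this gives $|j(v,T)-j(v,T_0)|\le CE^N$ for all $T\ge T_0$. Equation (13) now implies the theorem. All constants used above are locally uniform in $\Delta>\max(\alpha,1/2)$ at fixed $\alpha$, which gives the stated uniformity. ∎

## VII. Current-voltage characteristic across the transition

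We now take $\alpha$ noninteger and $1/2<\Delta<3/2$. This range includes the entire weak-coupling transition line $\Delta=1$ of Ref. [6]. Define the finite constant

$$\rho_0=\int_0^\infty dt\;t\,\big[\sin A(t)\,e^{-K(t)}-a\sin(\pi\alpha)\,t^{-2\Delta}\Theta(t-1)\big].$$

The bracket decays as $t^{-2\Delta-2}$, so it contributes $E^2\rho_0v+O(|v|E^4)$ to Eq. (4). The subtracted power law gives an incomplete gamma function. Expanding it at small argument, we find

$$j=E^2\Big\{\rho_0v+a\sin(\pi\alpha)\Big[\Gamma(1-2\Delta)\,\mathrm{Im}\,(\gamma-iv)^{2\Delta-1}-\frac{v}{2-2\Delta}\Big]\Big\},\tag{17}$$

with the error of Eq. (5). The two poles at $\Delta=1$ cancel. There the square bracket equals $\mathrm{Im}\,[z(\ln z+C_E-1)]$, with $z=\gamma-iv$.

The singular term has the same functional form as the anyon-collider current of Ref. [11]. Here its rate is generated by the junction itself. For $v\gg\gamma$ it reduces to the power law $v^{2\Delta-1}$ of Refs. [5,6].

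For $v\ll\gamma$ the response is linear. More precisely, fix any $\eta>0$ and $N_1>2+\eta$, and let $E^{N_1}\le|v|\le E^{2+\eta}$. The relative correction to the resistance is $\delta R/R=-I_s/I_b=-2\pi\alpha j/v$. Its leading behavior is

$$-\frac{\delta R}{R}\simeq2\pi\alpha E^2\times\begin{cases}a\sin(\pi\alpha)\,\Gamma(2-2\Delta)\,\gamma^{2\Delta-2},&\frac12<\Delta<1,\\[2pt] a\sin(\pi\alpha)\,\ln(1/\gamma),&\Delta=1,\\[2pt] \int_0^\infty t\sin A(t)\,e^{-K(t)}dt,&1<\Delta<\frac32.\end{cases}\tag{18}$$

The last line is the second-order result of Refs. [5,6]. Equation (17) shows that its first correction is of order $E^{4\Delta-2}$, which exceeds $E^4$. The first two lines replace the divergent second-order integral. The power $E^{4\Delta-2}$ agrees with what the crossover criterion of Ref. [6] suggests, and Eq. (18) establishes it together with its amplitude.

In particular, $I_s/I_b\to0$ as $E\to0$ on both sides of $\Delta=1$. No superconducting branch appears at any bias that is a power of $E$ below the crossover scale.

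Finally, we compare with the effective temperature. Equating the pair shot noise $2\lambda(2eR)^2$ to the Nyquist noise $2RT_{\rm eff}$ gives $T_{\rm eff}=2\pi\alpha\lambda$. Gaussian white noise of this strength would damp the phase correlator at the rate $2\pi\alpha T_{\rm eff}$. The actual rate is

$$\gamma=2\pi\alpha T_{\rm eff}\left(\frac{\sin\pi\alpha}{\pi\alpha}\right)^2.\tag{19}$$

The two agree only as $\alpha\to0$, where the phase kicks are small. A resistor at a true temperature $T_b$ also gives a different curve, since its damping factor $[\pi T_bt/\sinh(\pi T_bt)]^{2\alpha}$ is not exponential.

There is an independent check at $\alpha=1/2$ and $F=0$, on the boundary of our range. There Eqs. (2)–(4) formally give $\gamma=\pi aE^2$ and $j=(\gamma/\pi)\arctan(v/\gamma)$. This is the exact free-fermion curve [3], with $I_s=I_b$ at small bias. Using the rate $2\pi\alpha T_{\rm eff}$ would give $I_s/I_b=4/\pi^2$ instead.

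## VIII. Summary and discussion

We have obtained the low-bias characteristic of the noisy junction throughout the weak-coupling regime $\Delta>1/2$, with all higher orders bounded uniformly in time. The result confirms that the transition is rounded, as proposed in Refs. [5,6], and supplies the crossover function. It also corrects the mechanism: the infrared cutoff depends on the size $2\pi R/R_Q$ of the individual phase kicks, and is not determined by their noise power alone.

The theorem has limits. It controls the late-time current up to an arbitrary power of $E$, but does not assert an exact limit as $T\to\infty$. It does not resolve biases smaller than every power of $E$. Its constants are not claimed to be uniform in $\alpha$.

The regime $\Delta\le1/2$ remains open. There the rate (2) generally diverges and tunneling events are no longer dilute. Intermediate values of $E_J/E_C$ also lie beyond the present method.

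## Appendix: Auxiliary estimates

**Proof of Lemma 1.** Let $f_r^0(x)=\xi(x)-\xi(x-r)$, where $\xi$ is the running charge of the vertices under consideration. This is the integer-valued function obtained from $f_r$ by omitting the filter. Since $\chi_r-1_{[0,r)}$ is a difference of two exponentials, each of unit integral, $\|f_r-f_r^0\|_1\le2n$.

For real $f$ and integer $f^0$,

$$f^2\ge|f^0|-2|f-f^0|.\tag{A1}$$

This is trivial for $f^0=0$, and otherwise follows from $f^2\ge2|f|-1$. Hence, for $1\le R_1<R_2\le\infty$,

$$\int_{R_1}^{R_2}\frac{dr}{r^2}\int f_r^2\ \ge\ \int_{R_1}^{R_2}\frac{dr}{r^2}\,\|f_r^0\|_1-4n.\tag{A2}$$

We use three lower bounds on $\|f_r^0\|_1$.

* If $d_k\ge r$, the interval $[s_k,s_k+r)$ meets no other such interval. Thus $\|f_r^0\|_1\ge r\,\#\{k:d_k\ge r\}$, which gives (a).
* Since $\int f_r^0=qr$, we have $\|f_r^0\|_1\ge|q|r$, which gives (b).
* Suppose the set is neutral and $\xi\ne0$ on an interval of length $r$. For each $x$ in this interval, the integer sequence $\xi(x+kr)$, $k\in\mathbb Z$, starts and ends at zero and is nonzero at $k=0$. Its total variation is at least two. Integrating over $x$ gives $\|f_r^0\|_1\ge2r$, which proves (c) and (d).

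For (e), let $g_1,\dots,g_{n-1}$ be the gaps and put $\hat g=\max(1,g)$. Then

$$r_k^{-1/2}\le\sqrt2\,\big(\hat g_{k-1}^{-1/2}+\hat g_k^{-1/2}\big),$$

with only one term at each end of the cluster. On expanding the product, each gap acquires a power $-i/2$ with $i\in\{0,1,2\}$, and these integers sum to $n$. In each case

$$\int_0^h\hat g^{-i/2}dg\le Ch^{1-i/2}(\ln h)^{i/2}.$$

Multiplying the $n-1$ integrals and summing the at most $2^n$ terms proves (e). ∎

**Positivity of $\lambda$.** Equation (1) can be written as

$$e^{-K(t)-iA(t)}=\exp\int d\omega\,\mathcal N(\omega)(e^{-i\omega t}-1),\qquad \mathcal N(\omega)=\frac{\Delta+\alpha\,\mathrm{sgn}\,\omega}{|\omega|(1+\omega^2)}.$$

This is the characteristic function of a probability distribution $P$. It is integrable for $\Delta>1/2$, so $P$ has a continuous density, and $\lambda=\pi E^2P(0)/2$.

Because $\Delta>\alpha$, we can choose a positive Gaussian function $\mathcal N_1\le\mathcal N$. Let $P_2$ be the probability distribution generated in the same way by $\mathcal N-\mathcal N_1$. Keeping only the term with one jump from $\mathcal N_1$ gives

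$$P\ge e^{-\int\mathcal N_1}\,\mathcal N_1*P_2>0.$$

Hence $\lambda>0$. ∎
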